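\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sublem}[equation]{Lemma}
\newtheorem{subcor}[equation]{Corollary}
\newtheorem{subprop}[equation]{Proposition}
\newtheorem{subthm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\theoremstyle{remark}
\newtheorem{subrem}[equation]{Remark}
\numberwithin{equation}{thm}

\newcommand{\RHom}{\mathsf{R}\!\operatorname{Hom}}
\newcommand{\Lt}[1]{\otimes^{\mathsf L}_{#1}}
\newcommand{\env}[1]{{#1}^{\mathsf e}}
\newcommand{\sH}{\mathsf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spec}{Spec}
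\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[An involution on Hochschild cohomology]{An involution on Hochschild
cohomology, and the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grothendieck duality, relative dualizing complex, Hochschild
cohomology, Gorenstein homomorphism, Tachikawa conjecture}
\subjclass[2020]{Primary: 13D03, 13H10. Secondary: 13D09}

\begin{abstract}
Let $S$ be a flat algebra, essentially of finite type, over a noetherian ring
$K$ containing $1/2$. Interchanging the factors of $S\otimes_KS$ induces an
involution of $\Ext_{S\otimes_KS}(S,S\otimes_KS)$. We show that the
non-Gorenstein locus of $K\to S$ is the intersection of the supports of the two
eigenspaces, and we give a sharp bound on the degrees needed to see this. There
result two criteria for the Gorenstein property, over any such~$K$, in terms of
the vanishing of Hochschild cohomology in an explicit range: one for generically
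Gorenstein algebras, and one for graded algebras. We also prove the commutative
Tachikawa conjecture for graded algebras over Tor-persistent artinian rings
containing $1/2$, and for finite algebras that deform to such algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma\colon K\to S$ be a flat, essentially-finite-type homomorphism of
commutative noetherian rings, and set
\[
\env S:=S\otimes_KS,\qquad H^n(\sigma):=\Ext^n_{\env S}(S,\env S).
\]
The reduction theorems of \cite{AILN} and \cite[\S4.1]{ILN} express the relative
dualizing complex $D$ of $\sigma$ as Hochschild homology, and its dual
$\RHom_S(D,S)$ as the Hochschild cohomology $H^*(\sigma)$. It is natural to ask
how to tell from these modules that $D$ is invertible, that is, that $\sigma$ is
Gorenstein.

For finite algebras over a field, Tachikawa \cite{Ta} conjectured that the
vanishing of $H^n(\sigma)$ for all $n>0$ is enough. Avramov, Buchweitz and
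\c Sega \cite{ABS} extended the conjecture to local rings with dualizing
complexes. Avramov and Iyengar \cite{AI} asked for a criterion using only
vanishing, in finitely many specified degrees. They conjectured one, and proved
it for $K$ Gorenstein and $S$ Cohen--Macaulay and generically Gorenstein. Their
conjecture is false in general: B\"ohmler and Marczinzik \cite{BM} have found a
non-Gorenstein finite commutative algebra with $H^1(\sigma)=0$.

We show that a criterion of the desired kind holds for every $\sigma$, provided
that $2$ is invertible and that one keeps track of the symmetry of $\env S$. That
symmetry splits $H^n(\sigma)$ into eigenspaces $H^n_+(\sigma)$ and
$H^n_-(\sigma)$. With $d(\fq)$ the relative dimension of $\sigma$ at a
prime~$\fq$, Corollary~\ref{criterion} reads:

\smallskip\noindent
\emph{The map $\sigma$ is Gorenstein at $\fq$ if and only if, for one of the two
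signs, $H^n_\pm(\sigma)_\fq=0$ for all $n\le d(\fq)+\depth S_\fq$.}
\smallskip

\noindent
This follows from Theorem~\ref{depths}, which computes the depths of the two
eigencomplexes. A consequence is that the theorem of Avramov and Iyengar does not
need $K$ to be Gorenstein (Corollary~\ref{generic}). The examples in
\S\ref{examples} make the eigenspaces explicit for finite algebras and show that
the bound on $n$ is sharp.

Section~\ref{applications} treats algebras that need not be generically
Gorenstein. Theorem~\ref{graded} is a criterion that does not mention the
involution, and whose range does not depend on~$K$:

\smallskip\noindent
\emph{If $S$ is standard graded over $K$, with Cohen--Macaulay fibers of
dimension $d$ and regularity at most $r$, then $\sigma$ is Gorenstein if and only
if $H^n(\sigma)=0$ for $d<n\le 2d+2r$.}
\smallskip

\noindent
Theorem~\ref{persistent} proves the conjecture of \cite{ABS} for graded rings
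whose degree-zero part is artinian and Tor-persistent, for instance a complete
intersection or a Golod ring. No flatness over the degree-zero part is assumed,
and no field need be present. Theorem~\ref{degeneration} passes from graded
algebras to their flat degenerations.

Two earlier ideas underlie the proofs. Comparing the tensor square of a canonical
module with its symmetric square is the method of \cite[\S2]{ABS} for generically
Gorenstein rings; see also \cite{HH}, and \cite{FST} for symmetric squares of
complexes. For connected graded algebras over a field, and with vanishing assumed
in all positive degrees, Tachikawa's conjecture is known \cite{Ze}. Lyle,
Monta\~no and Sather-Wagstaff \cite{LMS} proved that case using exterior squares,
and \S\ref{applications} builds on their approach.

These results fall short of settling the commutative Tachikawa conjecture. They
say nothing about residue characteristic~$2$, and they leave open the case of
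artinian rings having no suitable graded deformation (Remark~\ref{open}).

\section{Preliminaries: depth, tensor squares, relative dualizing complexes}
\label{prelims}

Throughout, rings are noetherian and \emph{contain $1/2$}. They are commutative,
except for the skew group ring in \ref{involution}. Complexes are indexed
homologically, with $H^n:=H_{-n}$, and $\inf X:=\inf\{\,i\mid H_iX\ne0\,\}$. A
complex is \emph{bounded} if its homology is. By a \emph{free complex} we mean a
complex of finitely generated free modules that is zero in all sufficiently
negative degrees. It is \emph{finite} if it has only finitely many nonzero terms.

\begin{cosa}\label{depth}
Let $(R,\fm,k)$ be local, and let $Y$ be a complex with finitely generated
cohomology modules, vanishing for $n\ll0$. Set
$\depth Y:=\inf\{\,n\mid\Ext^n_R(k,Y)\ne0\,\}$. For a free complex $X$, the
isomorphism
\[
\RHom_R(k,\RHom_R(X,Y))\cong\Hom_k(k\otimes_RX,\RHom_R(k,Y))
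\]
and Nakayama's lemma give Foxby's formula
\begin{equation}\label{foxby}
\depth\RHom_R(X,Y)=\inf X+\depth Y.
\end{equation}

If $H^tY$ is the first nonzero cohomology module, then $\depth Y\ge t$, with
equality exactly when $\fm$ is associated to $H^tY$. Hence for such a complex over
a ring $R$ that need not be local,
\begin{equation}\label{first}
\inf\{\,n\mid H^nY\ne0\,\}=\inf\{\,\depth Y_\fq\mid \fq\in\spec R\,\}.
\end{equation}
\end{cosa}

\begin{cosa}\label{squares}
For a free complex $F$ over $R$, the involution
$x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ splits $F\otimes_RF$ into
eigencomplexes $T_+F$ and $T_-F$. Their formation commutes with base change and
preserves homotopy equivalences. If $F$ resolves a module $M$ then
$H_0(T_-F)\cong\bigwedge^2_RM$. For local $R$ this module is zero exactly when
$M$ is cyclic.

\begin{sublem}\label{truncate}
Let $F'$ be a finite free subcomplex of a free complex $F$, such that $G:=F/F'$
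is free. If $F$ and $F\otimes_RF$ are bounded, then so are $G$ and $G\otimes_RG$.
\end{sublem}

\begin{proof}
The assertion about $G$ is clear. The surjections
$F\otimes F\to G\otimes F\to G\otimes G$ have kernels $F'\otimes F$ and
$G\otimes F'$, and these are bounded.
\end{proof}
\end{cosa}

\begin{cosa}\label{dualizing}
Let $\sigma\colon K\to S$ be flat and essentially of finite type, and
$f:=\spec\sigma$. The \emph{relative dualizing complex} $D$ is the $S$-complex
corresponding to $f^!\mathcal O_{\spec K}$. If $S$ is a quotient of a
localization $P$ of $K[x_1,\dots,x_m]$, then $S$ is perfect over $P$ and
$D\cong\RHom_P(S,P)[m]$. We use the following facts; see \cite{AILN} and
\cite[\S4.1]{ILN}.

\smallskip
(i) $D$ is bounded, with finitely generated homology and finite flat dimension
over $K$, and the homothety $S\to\RHom_S(D,D)$ is an isomorphism.

(ii) $D\Lt KD$ is a relative dualizing complex for $K\to\env S$. This comes from
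flat base change for $f^!$, together with the formula
$e^!(-)\cong e^!\mathcal O\otimes^{\mathsf L}e^*(-)$ for flat~$e$.

(iii) For $M=S$ or $M=D$, and any $S$-complex $N$, there is a reduction
isomorphism
\[
\RHom_{\env S}(S,M\Lt KN)\cong\RHom_S(\RHom_S(M,D),N).
\]
In particular,
\begin{equation}\label{reduction}
\RHom_{\env S}(S,\env S)\cong\RHom_S(D,S),\qquad
\RHom_{\env S}(S,D\Lt KD)\cong D.
\end{equation}
\end{cosa}

\begin{cosa}\label{fibers}
Let $\fq\in\spec S$ lie over $\fp\in\spec K$. The map $\sigma$ is
\emph{Gorenstein} (resp.\ \emph{Cohen--Macaulay}) \emph{at} $\fq$ if the local
ring $B:=S_\fq/\fp S_\fq$ is so. Let $t$ be the transcendence degree of
$\kappa(\fq)$ over $\kappa(\fp)$, and set $d(\fq):=\dim B+t$.

List the degrees of a homogeneous basis of
$V(\fq):=H_*(D\Lt S\kappa(\fq))$ in nondecreasing order. Call the first two
$a(\fq)$ and $b(\fq)$, with $b(\fq):=\infty$ if $V(\fq)$ has dimension one. Thus
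$a(\fq)=\inf D_\fq$.

\begin{sublem}\label{ab}
If $\sigma$ is Gorenstein at $\fq$ then $b(\fq)=\infty$; otherwise
$b(\fq)\le d(\fq)$. If $\sigma$ is Cohen--Macaulay at $\fq$ then
$a(\fq)=d(\fq)$.
\end{sublem}

\begin{proof}
Write $k:=\kappa(\fq)$. With $P$ as in \ref{dualizing}, let $Q$ be the local ring
of $P\otimes_K\kappa(\fp)$ that maps onto $B$. It is regular of dimension $m-t$.
As $S$ is perfect over $P$ and flat over $K$, one has
$C:=D\Lt SB\cong\RHom_Q(B,Q)[m]$. So $C$ is a dualizing complex for $B$ with
$\RHom_B(k,C)\cong k[t]$. From $B\cong\RHom_B(C,C)$ it follows that
$V(\fq)_{j+t}$ is dual to $\Ext_B^j(k,B)$.

Let $\mu^j$ be the dimension of the latter space. We use standard facts about
these Bass numbers \cite[Ch.\,3]{BH}. The first nonzero one has $j=\depth B$, and
$\mu^{\dim B}\ne0$. If $B$ is Gorenstein then $\sum\mu^j=1$. If $B$ is
Cohen--Macaulay but not Gorenstein then $\mu^{\dim B}\ge2$. So
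$\sum_{j\le\dim B}\mu^j\ge2$ for every non-Gorenstein $B$, and the assertions
follow.
\end{proof}
\end{cosa}

\section{The basic involution}\label{basic}

In this section $\sigma\colon K\to S$ is flat and essentially of finite type.

\begin{cosa}\label{involution}
Let $\tau$ be the automorphism $s\otimes s'\mapsto s'\otimes s$ of $\env S$, and
$\Gamma$ the skew group ring $\env S\rtimes\langle\tau\rangle$. A $\Gamma$-module
is an $\env S$-module with a $\tau$-semilinear involution. Since $\Gamma$ is free
over $\env S$, injective $\Gamma$-modules are injective over $\env S$.

Choose a $\Gamma$-linear quasi-isomorphism $\env S\to J$, with $J^n$ injective
over $\env S$ for all $n$ and zero for $n\ll0$. The complex
$\sH:=\Hom_{\env S}(S,J)$ consists of the elements of $J$ killed by the kernel of
$\env S\to S$. It is stable under $\tau$, which acts on it $S$-linearly. So there
are eigenspace decompositions
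\[
\sH=\sH_+\oplus\sH_-\,,\qquad H^n(\sigma)=H^n_+(\sigma)\oplus H^n_-(\sigma).
\]
Comparison with a $\Gamma$-injective resolution shows that $\sH_\pm$ do not depend
on $J$, up to quasi-isomorphism. They are compatible with the decomposition of
$\spec S$ into connected components.
\end{cosa}

Fix a free complex $F$ quasi-isomorphic to $D$. The next result is an equivariant
form of the first isomorphism in \eqref{reduction}.

\begin{prop}\label{equivariant}
If $\spec S$ is connected, then there is a sign $\epsilon$ such that
\[
\sH_\eta\cong\RHom_S(T_{\epsilon\eta}F,\,D)\qquad(\eta=\pm).
\]
\end{prop}

\begin{proof}
The free $\env S$-complex $F\otimes_KF$ represents the bounded complex $D\Lt KD$,
and the signed interchange of factors makes it a $\Gamma$-complex. Let
$\iota\colon F\otimes_KF\to J'$ be a $\Gamma$-injective resolution, zero in
sufficiently negative cohomological degrees. Set
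\[
J:=\Hom_{\env S}(F\otimes_KF,J'),
\]
with $\tau$ acting by conjugation. Each $J^n$ is injective over $\env S$, and
$J^n=0$ for $n\ll0$. The map $\env S\to J$ taking $u$ to $u\iota$ is
$\Gamma$-linear. It is a quasi-isomorphism, by \ref{dualizing}(ii) and by
\ref{dualizing}(i) for $K\to\env S$. So this $J$ can be used in \ref{involution}.

Set $I:=\Hom_{\env S}(S,J')$. Adjunction gives an equivariant isomorphism
\[
\sH\cong\Hom_S(F\otimes_SF,\,I).
\]
By \eqref{reduction}, $I$ is an injective resolution of $D$. The endomorphism
ring of $D$ in the derived category is $S$, which has no nontrivial idempotents.
Hence in the decomposition $I=I_+\oplus I_-$ one summand, say $I_{-\epsilon}$, is
exact, and so contractible. Discarding it, we find that $\sH_\eta$ is
quasi-isomorphic to $\Hom_S(T_{\epsilon\eta}F,I_\epsilon)$.
\end{proof}

\begin{thm}\label{depths}
Let $\spec S$ be connected, let $\fq\in\spec S$, and set
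$\eta:=(-1)^{a(\fq)}\epsilon$. Then
\[
\depth\,(\sH_\eta)_\fq=a(\fq)+\depth S_\fq\,,\qquad
\depth\,(\sH_{-\eta})_\fq=b(\fq)+\depth S_\fq\,.
\]
Moreover, $(\sH_{-\eta})_\fq$ is exact if $b(\fq)=\infty$.
\end{thm}

\begin{proof}
Write $a$, $b$, $V$ for $a(\fq)$, $b(\fq)$, $V(\fq)$. The homology of
$T_\pm F\otimes_S\kappa(\fq)$ is the $\pm$~eigenspace of the signed interchange
on $V\otimes V$. Let $v_1,v_2,\dots$ be a homogeneous basis of $V$, ordered by
degree. Then $v_i\otimes v_i$ is an eigenvector of sign $(-1)^{|v_i|}$, and for
$i<j$ the span of $v_i\otimes v_j$ and $v_j\otimes v_i$ contains one eigenline of
each sign. By Nakayama's lemma,
\[
\inf\,(T_{\epsilon\eta}F)_\fq=2a,\qquad \inf\,(T_{-\epsilon\eta}F)_\fq=a+b,
\]
the second complex being exact when $b=\infty$.

Applying \eqref{foxby} to $S_\fq\cong\RHom(D_\fq,D_\fq)$ gives
$\depth D_\fq=\depth S_\fq-a$. As $D$ is bounded, the complexes in
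Proposition~\ref{equivariant} have finitely generated cohomology modules, and
their formation commutes with localization. A second application of \eqref{foxby}
now gives both formulas.
\end{proof}

\begin{subcor}\label{criterion}
For $\fq\in\spec S$ the following conditions are equivalent.

{\rm(i)} $\sigma$ is Gorenstein at $\fq$.

{\rm(ii)} For one of the two signs, $H^n_\pm(\sigma)_\fq=0$ for all $n$.

{\rm(iii)} For one of the two signs, $H^n_\pm(\sigma)_\fq=0$ for all
$n\le d(\fq)+\depth S_\fq$.
\end{subcor}

\begin{proof}
We may assume $\spec S$ connected. By Lemma~\ref{ab} and Theorem~\ref{depths},
(i) implies (ii), and (ii) trivially implies (iii). If (i) fails, the same two
results show that both complexes $(\sH_\pm)_\fq$ have depth at most
$d(\fq)+\depth S_\fq$. By \ref{depth}, each then has nonzero cohomology in some
degree not exceeding that number.
\end{proof}

Say that $\sigma$ is \emph{Cohen--Macaulay of relative dimension $d$} if at every
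$\fq$ it is Cohen--Macaulay and $d(\fq)=d$.

\begin{subcor}\label{codim}
Let $\sigma$ be Cohen--Macaulay of relative dimension $d$, with $\spec S$
connected, and set $\eta:=(-1)^d\epsilon$. Then
\[
\inf\{\,n\mid H^n_{-\eta}(\sigma)\ne0\,\}
=d+\inf\{\,\depth S_\fq\mid \sigma\textup{ is not Gorenstein at }\fq\,\}.
\]
\end{subcor}

\begin{proof}
By Lemma~\ref{ab}, $a(\fq)=d$ for all $\fq$, while $b(\fq)$ is $\infty$ or $d$
according as $\sigma$ is Gorenstein at $\fq$ or not. Now combine
Theorem~\ref{depths} with \eqref{first}.
\end{proof}

When $K$ is Gorenstein the next statement is due to Avramov and Iyengar
\cite[Theorem~4]{AI}, who do not need $2$ to be invertible.

\begin{subcor}\label{generic}
Let $\sigma$ be Cohen--Macaulay of relative dimension $d$, and Gorenstein at every
associated prime of $S$. If $H^n(\sigma)=0$ for $d<n\le d+\dim S$, then $\sigma$
is Gorenstein.
\end{subcor}

\begin{proof}
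We may assume $\spec S$ connected. If $\sigma$ were not Gorenstein, the infimum
of depths in Corollary~\ref{codim} would be an integer between $1$ and $\dim S$.
\end{proof}

\section{Examples}\label{examples}

\begin{cosa}\label{finite}
Suppose $S$ is finite and flat over $K$, so that $D=\omega:=\Hom_K(S,K)$ and
$\omega\otimes_K\omega=\Hom_K(\env S,K)$. In the proof of
Proposition~\ref{equivariant}, $H^0I$ is then the module of those $K$-linear forms
on $\env S$ that factor through multiplication. These are fixed by $\tau$, so
$\epsilon=+$ on every component of $\spec S$. Thus for a free resolution $F$ of
$\omega$,
\begin{equation}\label{dualT}
\sH_\pm\cong\Hom_S(T_\pm F,\omega)\cong\Hom_K(T_\pm F,K).
\end{equation}
If $K$ is a field, $H^n_\pm(\sigma)$ is therefore dual to $H_n(T_\pm F)$. In
particular $H^0_-(\sigma)$ is dual to $\bigwedge^2_S\omega$. So in the example of
\cite{BM}, where $H^1(\sigma)=0$, the failure of the Gorenstein property is
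visible in the involution on $H^0(\sigma)$.
\end{cosa}

\begin{cosa}
Let $K$ be a field, and $S$ a finitely generated Cohen--Macaulay domain of
dimension $d$ whose non-Gorenstein locus is a single closed point~$\fq$. One can
take the $(d+1)$-st Veronese subring of $K[x_1,\dots,x_d]$, for any $d\ge2$. By
Corollary~\ref{codim}, one of the two eigenspaces first becomes nonzero in degree
$2d=d(\fq)+\depth S_\fq$. So the bound in Corollary~\ref{criterion}(iii) cannot be
lowered.
\end{cosa}

\section{Applications}\label{applications}

\begin{cosa}\label{series}
(Graded algebras.) Let $R=R_0\oplus\dots\oplus R_s$ be a graded artinian local
ring. For a finitely generated graded $R$-module $M$ set
$h_M(t):=\sum\ell(M_j)t^j$, where $\ell$ is length over $R_0$, and set $h:=h_R$.

Let $F$ be the minimal graded free resolution of $M$. Call $F$ \emph{locally
finite} if a homogeneous basis of $\bigoplus_nF_n$ has only finitely many elements
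of each internal degree. This holds when $R_0$ is a field, because then the least
degree of a generator of $F_n$ increases strictly with $n$.

Suppose $F$ is locally finite. Set $p(t):=\sum(-1)^nt^j$, the sum being over the
basis elements, where $n$ is the homological and $j$ the internal degree. Each
internal degree of $F$ or of $F\otimes_RF$ is a complex of finite total length,
so $h_M=hp$. The interchange of factors permutes the basis of $F\otimes_RF$ up to
sign, and fixes only the lines spanned by the elements $e\otimes e$. For $e$ of
bidegree $(n,j)$, the element $e\otimes e$ has bidegree $(2n,2j)$ and is
multiplied by $(-1)^n$. Hence (cf.~\cite{LMS})
\begin{equation}\label{euler}
\sum_n(-1)^n\,h_{H_n(T_\pm F)}(t)=\tfrac12\,h(t)\bigl(p(t)^2\pm p(t^2)\bigr).
\end{equation}

\begin{subprop}\label{odd}
Let $R=k\oplus R_1\oplus\dots\oplus R_s$, with $R_s\ne0$, be a finite graded
algebra over a field $k$. Let $F$ be the minimal resolution of
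$\omega=\Hom_k(R,k)$, graded so that $\omega_j$ is dual to $R_{s-j}$. If $R$ is
not Gorenstein, then
\[
H_n(T_-F)_j\ne0\quad\text{for some odd $n$ and some $j$ with }n\le j\le4s.
\]
If moreover $R$ is generated by $R_1$, one can take $j\le2s$.
\end{subprop}

\begin{proof}
The module $F_n$ is generated in degrees $\ge n$, hence so is $(T_-F)_n$. So the
inequality $n\le j$ is automatic.

Set $h^*(t):=t^sh(1/t)=h_\omega(t)$, and let $\chi(t)$ be the series
\eqref{euler} for the sign $-$. Since $p=h^*/h$, the series
\[
\Phi(t):=2\,\chi(t)\,h(t)\,h(t^2)=h^*(t)^2\,h(t^2)-h(t)^2\,h^*(t^2)
\]
is a polynomial of degree at most $4s$, and it satisfies
$t^{4s}\Phi(1/t)=-\Phi(t)$. So $\Phi(1)=0$, and the coefficient of $t^{2s}$ in
$\Phi$ is zero.

Let $g(t)$ be the Hilbert series of $\bigwedge^2\omega=H_0(T_-F)$. As $R$ is not
Gorenstein, $\omega$ has at least two minimal generators. One of them has degree
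$0$, and all have degree at most $s$. So $g$ has a positive coefficient in some
degree $i\le s$.

Suppose that $H_n(T_-F)_j=0$ for all odd $n$ and all $j\le N$. Then in degrees up
to $N$ the coefficients of $\Phi$ are at least those of $2g(t)h(t)h(t^2)$. For
$N=4s$ this gives $\Phi(1)>0$, a contradiction. If $R$ is generated by $R_1$, then
$h(t)h(t^2)$ has positive coefficients in all degrees from $0$ to $3s$, in
particular in degree $2s-i$. So already for $N=2s$ the coefficient of $t^{2s}$ in
$\Phi$ is positive, again a contradiction.
\end{proof}

By \eqref{dualT}, such an $R$ has nonzero Hochschild cohomology $H^n_-$ in some
odd degree $n<4s$ (resp.\ $n<2s$). The bound on the internal degree $j$ is what
allows us to replace $k$ by an arbitrary base ring.

\begin{subthm}\label{graded}
Let $S=\bigoplus_{i\ge0}S_i$ be flat over $K=S_0$, and generated by finitely many
elements of degree one. Suppose the fibers of $\sigma\colon K\to S$ are
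Cohen--Macaulay of dimension $d$, with Castelnuovo--Mumford regularity at most
$r$. Then $\sigma$ is Gorenstein if and only if
\[
H^n(\sigma)=0\qquad\text{for }\ d<n\le2d+2r.
\]
\end{subthm}

\begin{proof}
If $\sigma$ is Gorenstein then $D$ is locally isomorphic to $S[d]$, by
Lemma~\ref{ab}. So $H^n(\sigma)=0$ for $n\ne d$, by \eqref{reduction}.

For the converse, note that $H^n(\sigma)$ commutes with flat base change on $K$.
So we may assume $K$ local, with infinite residue field $k$, and need only show
that $S\otimes_Kk$ is Gorenstein.

Choose $x_1,\dots,x_d\in S_1$ forming a regular sequence on $S\otimes_Kk$. A map
of finite free $K$-modules that is injective modulo the maximal ideal is split
injective. So the sequence is $S$-regular, and $S':=S/(x_1,\dots,x_d)$ is finite
and free over $K$. Its top degree $s$ is the regularity of $S\otimes_Kk$, so
$s\le r$.

The relative dualizing complex of $\sigma'\colon K\to S'$ is
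$D':=\RHom_S(S',D)\cong D\Lt SS'[-d]$. As $S'$ is perfect over $S$,
\[
\RHom_{S'}(D',S')\cong\RHom_S(D,S)\Lt SS'[d].
\]
Resolving $S'$ by the Koszul complex, we see from \eqref{reduction} that
$H^n(\sigma')=0$ whenever $H^m(\sigma)=0$ for $n+d\le m\le n+2d$. Thus
$H^n(\sigma')=0$ for $1\le n\le2s$.

Let $F$ be the minimal graded $S'$-resolution of $\Hom_K(S',K)$, this module being
placed in degrees $0,\dots,s$. By flatness, $F\otimes_Kk$ is the resolution in
Proposition~\ref{odd} for $R:=S'\otimes_Kk$. So the part $T^{(j)}$ of $T_-F$ of
internal degree $j$ is a complex of finite free $K$-modules, concentrated in
homological degrees $0,\dots,j$.

Let $j\le2s$. By \eqref{dualT}, the finite complex $\Hom_K(T^{(j)},K)$ has no
cohomology in positive degrees. It therefore splits, starting from its last term,
and is homotopy equivalent to a free module in degree $0$. Hence so is $T^{(j)}$,
and $T^{(j)}\otimes_Kk$ has no homology in positive degrees. By
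Proposition~\ref{odd}, $R$ is Gorenstein, and hence so is $S\otimes_Kk$.
\end{proof}
\end{cosa}

\begin{cosa}
(Graded algebras that are not flat.) A local ring is \emph{Tor-persistent}
\cite{AINS} if every finitely generated module $N$ with $\Tor_n(N,N)=0$ for
$n\gg0$ has finite projective dimension. Complete intersections, Golod rings and
rings of codepth at most three have this property \cite{AINS}, as do rings whose
maximal ideal has cube zero \cite{LMS}.

Over a graded ring $R$ with $R_0$ not a field, resolutions are seldom locally
finite, and the series in \eqref{euler} need not exist. The next result shows that
boundedness of the tensor square restores local finiteness.

\begin{subprop}\label{locfin}
Let $R$, $M$ and $F$ be as in \textup{\ref{series}}, with $R_0$ Tor-persistent.
If $F\otimes_RF$ is bounded then $F$ is locally finite, and
\[
\sum_n(-1)^n\,\ell\bigl(H_n(T_\pm F)\bigr)
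=\frac{\ell(M)}2\Bigl(\frac{\ell(M)}{\ell(R)}\pm1\Bigr).
\]
\end{subprop}

\begin{proof}
Let $E^{(j)}$ be the part of $F\otimes_RR_0$ of internal degree $j$. It is a
minimal free complex over $R_0$, and it is zero for $j\ll0$. We must show that
each $E^{(j)}$ is finite. Suppose not, and let $j$ be least such that
$E:=E^{(j)}$ is infinite.

The elements of internal degree $<j$ generate a finite free subcomplex $F'$ of
$F$, and $G:=F/F'$ is free, generated in degrees $\ge j$. By
Lemma~\ref{truncate}, $G$ and $G\otimes_RG$ are bounded. Their components of
internal degrees $j$ and $2j$, respectively, are $E$ and $E\otimes_{R_0}E$. So
these two complexes are bounded as well.

For large $n$, the quotient $E_{\ge n}$ of $E$ is, up to shift, the minimal
resolution of an $R_0$-module $N$. By Lemma~\ref{truncate} again,
$\Tor^{R_0}_i(N,N)=0$ for $i\gg0$. So $N$ has finite projective dimension, and $E$
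is finite. This contradiction proves the first assertion.

Now \eqref{euler} applies. Its left side is a Laurent polynomial, and its right
side is a rational function, since $p=h_M/h$. As $h(1)=\ell(R)\ne0$, we can
evaluate at $t=1$, and this gives the formula.
\end{proof}

\begin{subthm}\label{persistent}
Let $A=\bigoplus_{i\ge0}A_i$ be a graded ring with $A_0$ artinian, local and
Tor-persistent. Let $R$ be the localization of $A$ at its homogeneous maximal
ideal, and $C$ a dualizing complex for $R$ with $\inf C=0$. If
$\Ext^n_R(C,R)=0$ for all $n>0$, then $R$ is Gorenstein.
\end{subthm}

\begin{proof}
Vanishing for $1\le n\le\dim R$ implies that $R$ is Cohen--Macaulay
\cite[\S1]{ABS}, so that $C$ is a canonical module. Choose a homogeneous system of
parameters $\mathbf x$ of positive degrees. It is regular on $R$ and on $C$, so
for $n>0$,
\[
\Ext^n_{R/\mathbf xR}(C/\mathbf xC,R/\mathbf xR)\cong\Ext^n_R(C,R/\mathbf xR)=0.
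\]
The ring $R/\mathbf xR=A/\mathbf xA$ has degree-zero part $A_0$. So we may assume
that $R=A$ is artinian and that $C=\omega$ is its graded Matlis dual.

The Matlis dual of $\Tor_n^R(\omega,\omega)$ is $\Ext^n_R(\omega,R)$. So for the
minimal resolution $F$ of $\omega$, the complex $F\otimes_RF$ has homology only in
degree $0$. Since $\ell(\omega)=\ell(R)$, Proposition~\ref{locfin} gives
$\ell(\bigwedge^2\omega)=0$. Thus $\omega$ is cyclic, and $R$ is Gorenstein.
\end{proof}

For example, the theorem applies to all homogeneous quotients of
$(\mathbb Z/p^m)[x_1,\dots,x_e]$ with $p$ an odd prime. It also applies to the
trivial extension of an artinian complete intersection by any finitely generated
module.
\end{cosa}

\begin{cosa}
(Degenerations.) Let $S$ be a finite algebra over a field $k$, and $S'$ a finite
algebra over a field $L$. Say that $S$ \emph{deforms to} $S'$ if there are a local
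domain $V\subseteq L$ with residue field $k$, and a finite flat $V$-algebra
$\mathcal S$, such that $\mathcal S\otimes_Vk\cong S$ and
$\mathcal S\otimes_VL\cong S'$. The case of the next theorem in which $S'$ is
Gorenstein is treated in \cite[\S6]{ABS}.

\begin{subthm}\label{degeneration}
Let $\sigma\colon k\to S$ be finite, and let $S$ deform to $S'$. Then $S$ is
Gorenstein in each of the following cases.

{\rm(i)} Every non-Gorenstein local factor of $S'$ has a nonnegative grading with
Tor-persistent degree-zero part, and $H^n(\sigma)=0$ for all $n>0$.

{\rm(ii)} For some $s\ge1$, every non-Gorenstein local factor of $S'$ has a
nonnegative grading with degree-zero part $L$ and top degree at most $s$, and
$H^n_-(\sigma)=0$ for all odd $n<4s$.
\end{subthm}

\begin{proof}
Let $F$ be a free resolution of $\Hom_V(\mathcal S,V)$ over $\mathcal S$. By
flatness, $F\otimes_Vk$ and $F\otimes_VL$ resolve the canonical modules $\omega$
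of $S$ and $\omega'$ of $S'$. The complexes $T_\pm F$ consist of finite free
$V$-modules, and their differentials satisfy
\[
\rank(\partial_n\otimes k)\le\rank(\partial_n\otimes L).
\]
So if $T_\pm F\otimes k$ is exact in degree $n$, then so is $T_\pm F\otimes L$,
and the ranks of $\partial_n$ and of $\partial_{n+1}$ are the same over $k$ as
over $L$.

By \eqref{dualT}, the vanishing hypothesis therefore passes to $S'$, and so to its
local factors. These are then Gorenstein, by Theorem~\ref{persistent} in case (i)
and by Proposition~\ref{odd} in case (ii).

In both cases $T_-F\otimes k$ is exact in degree $1$, so $\partial_1$ has the same
rank over $k$ as over $L$. Hence
$\dim_k\bigwedge^2_S\omega=\dim_L\bigwedge^2_{S'}\omega'=0$, and $S$ is
Gorenstein.
\end{proof}

\begin{subrem}\label{open}
Tachikawa's conjecture thus holds at every point of any irreducible component of a
Hilbert scheme of points, in characteristic different from~$2$, whose geometric
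generic point is a product of graded algebras as in (i). For a general finite
algebra with $H^n(\sigma)=0$ for all $n>0$, the conjecture is equivalent to the
vanishing of the Euler characteristic of $T_-F$. Our computation of that number
depends on the grading, and we do not know how to carry it out without one.
\end{subrem}
\end{cosa}

\end{document}
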